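\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\SIP}{\text{SIP}^\star}
\newcommand{\spec}{\operatorname{spec}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Predictivity is not a spectral property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G25; Secondary 37A35, 42A55, 43A46}
\keywords{zero entropy processes, predictive sets, minrank, Gaussian processes, Riesz sets}

\begin{document}

\begin{abstract}
Chandgotia and Weiss call $P\subset\N$ predictive if $(X_p)_{p\in P}$ determines $X_0$ in every finite-valued stationary process of zero entropy. They proved that return-time sets are predictive and that predictive sets are $\SIP$. We strengthen both theorems. Our main necessary condition involves ranks of matrices over a finite field. It yields a set which predicts every zero entropy Gaussian process, and whose complement is a Riesz set, but which is not predictive. We also find a totally predictive set whose complement is not a Riesz set, and we determine which polynomial Bohr sets are predictive.
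\end{abstract}

\maketitle

\section{Introduction}

A finite-valued stationary process has zero entropy exactly when its present is a function of its past or, equivalently, of its future. Such a process is very redundant, and far fewer observations are often enough. The following notions were introduced by Chandgotia and Weiss \cite{CW}.

\begin{definition}
A set $P\subset\N$ is \emph{predictive} if, in every finite-valued stationary process $(X_i)_{i\in\Z}$ of zero entropy, $X_0$ is measurable with respect to $(X_p)_{p\in P}$. It is \emph{totally predictive} if the same holds for every $X_n$, $n\in\Z$.
\end{definition}

They showed that difference sets of sets of positive upper density, and hence return-time sets, are predictive. They also showed that a predictive set is $\SIP$: it meets every set of finite sums $\{\sum\epsilon_is_i:\epsilon_i\in\{-1,0,1\}\}$ with $s_1,s_2,\ldots\in\N$. The proof of the latter result uses a singular measure and the associated Gaussian process. This led them to ask whether predictivity is characterised by the $\SIP$ property or by Gaussian processes, and whether total predictivity corresponds to Riesz sets \cite[Questions 7, 10(i), 14]{CW}. None of these characterisations holds. Our results are as follows.

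\smallskip
\noindent\textbf{Necessary conditions: }A predictive set meets every \emph{low rank sum} $T_1+T_2+\cdots$ (Theorem \ref{thm:rank}). Here each $T_k$ is a finite set of diagonals carrying a matrix of small rank over a finite field. The $\SIP$ theorem is a special case. The new condition is beyond the reach of spectral methods: there is a low rank sum $Q$, closed in the Bohr topology, for which $Q\cup(\Z\setminus\N)$ is a Riesz set (Theorem \ref{thm:gauss}). Thus $\N\setminus Q$ determines every zero entropy Gaussian process completely, and yet it is independent of $X_0$ for a suitable two-valued process of zero entropy. This is the main result of the paper.

A second necessary condition (Theorem \ref{thm:quadratic}) applies to explicit sets. For a real polynomial $p$ with $p(0)=0$ and $0<\delta<1/2$, the set $\{n\in\N:\|p(n)\|<\delta\}$ is predictive if and only if all coefficients of $p$ of degree at least two are rational. The Thue--Morse set is not predictive. The construction behind this condition also gives a sum-free set and a convex sequence whose complements are not predictive, and a totally predictive set whose complement is not a Riesz set.

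\smallskip
\noindent\textbf{Sufficient conditions: }In the theorem on difference sets, the differences may be taken with respect to an arbitrary total order (Theorem \ref{thm:order}). It follows that there are two disjoint predictive sets.

\smallskip
These results answer Questions 1, 3, 4, 8, 10(i), 11, both parts of Question 14, and the general assertions in Question 16 of \cite{CW}. We do not obtain a characterisation of predictive sets, and the case of the cubes in Question 16 remains open.

The closest recent work that we know is that of Ohrysko \cite{Oh}. He constructs a singular measure of mass one on the circle whose spectrum $E$ has $E\cap(-E)=\{0\}$ and $E\cap(n-E)$ finite for all $n$. Together with \cite[Proposition 11]{CW}, his construction already yields a negative answer to Question 7. Section \ref{sec:singular} uses a scheme which appears in his treatment of the Walsh group. No construction of singular measures can give Theorem \ref{thm:gauss}, where the point is that there are none.

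Section \ref{sec:notation} fixes notation. The sufficient condition is in Section \ref{sec:order}. Low rank sums are introduced in Section \ref{sec:rank} and separated from Gaussian processes in Section \ref{sec:gauss}. In Section \ref{sec:singular} we construct singular measures, which are applied to Riesz sets in Section \ref{sec:riesz} and to examples in Section \ref{sec:examples}.

\section{Notation}\label{sec:notation}

Processes are stationary and, unless they are Gaussian, finite-valued. For $P\subset\Z$ we write $X_P$ for the completed sigma-algebra generated by $(X_p)_{p\in P}$. Put $\N=\{1,2,\ldots\}$, $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$. For real $t$, $\|t\|$ is the distance to the nearest integer. Integrals over tori are with respect to Lebesgue measure.

Measures on $\T$ are finite and complex. We write $\hat\nu(n)=\int e(-n\theta)\,d\nu$ and $\spec\nu=\{n:\hat\nu(n)\neq0\}$, and $\nu_s$ is the singular part of $\nu$. A set $Q\subset\Z$ is a \emph{Riesz set} \cite{Me} if $\spec\nu\subset Q$ implies $\nu_s=0$. The \emph{Bohr topology} on $\Z$ is generated by the maps $n\mapsto n\alpha\in\T$. We use four known facts.

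\begin{enumerate}[(F1)]
\item If $U$ is a Bohr neighbourhood of $0$, then $U\cap\N$ is predictive \cite[Corollary 2]{CW}. In particular $M\N$ is predictive for every $M\in\N$.
\item If $P$ is predictive and $\nu$ is singular with $\hat\nu(0)\ne0$, then $P$ meets $\spec\nu$. Indeed, by \cite[Proposition 11]{CW} the constant $1$ lies in the closed span of $\{e(p\theta):p\in P\}$ in $L^2(|\nu|)$, and $f\mapsto\int\bar f\,d\nu$ is continuous on this space.
\item A Gaussian process has zero entropy if and only if its spectral measure is singular \cite{dlR}.
\item A measure whose spectrum is bounded above is absolutely continuous (F. and M. Riesz).
\end{enumerate}

\section{Predictivity of ordered difference sets}\label{sec:order}

For the usual order, the next result is \cite[Theorem 1]{CW}. The freedom to apply the chain rule in another order is familiar from Kieffer's entropy formula; see \cite{AMR}.

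\begin{theorem}\label{thm:order}
Let $A\subset\N$ have positive upper density, let $\prec$ be a total order on $A$, and put $E=\{b-a:a\prec b\}\subset\Z$. Let $P\subset\N$, and suppose that each $x\in E\setminus P$ has a Bohr neighbourhood $U$ with $U\cap\N\subset P$. Then $P$ is predictive.
\end{theorem}

\begin{proof}
Let $X$ have zero entropy. List $A\cap[1,n]$ as $a_1\prec\cdots\prec a_m$. Then
$$H(X_1,\ldots,X_n)\geq\sum_{i=1}^mH(X_{a_i}\mid X_{a_{i+1}},\ldots,X_{a_m})\geq m\,H(X_0\mid X_E).$$
The left side is $o(n)$, so $X_0$ is $X_E$-measurable. Given $x\in E\setminus P$, choose $M>|x|$. The set $V=(U-x)\cap M\N$ is predictive by (F1), and $x+V\subset P$. So $X_x$ is $X_P$-measurable, and $X_E\subset X_P$.
\end{proof}

\begin{corollary}
For irrational $\alpha$ and $0<\delta<1/2$, the disjoint sets $\{n\in\N:n\alpha\in(0,\delta)\}$ and $\{n\in\N:n\alpha\in(-\delta,0)\}$, taken modulo $1$, are both predictive.
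\end{corollary}

\begin{proof}
Let $A$ be the first set, ordered by the fractional part of $n\alpha$. Then $E$ lies in the Bohr open set $U=\{n\in\Z:n\alpha\in(0,\delta)\}$, and $U\cap\N=A$. For the second set replace $\alpha$ by $-\alpha$.
\end{proof}

So Question 8 of \cite{CW} has a positive answer, and predictive sets do not form a filter (Question 3).

\section{Predictive sets meet low rank sums}\label{sec:rank}

Fix a finite field $\F$, and let $T\subset\Z$ be a finite set containing $0$. A matrix $A$ over $\F$ \emph{fits} $T$ if $A(x,x)=1$ for all $x$ and $A(x,y)=0$ whenever $x-y\notin T$. Put
$$\rho(T)=\inf\Big\{\frac{\operatorname{rank}A}{N}:N\in\N,\ A\text{ is indexed by }\{0,\ldots,N-1\}\text{ and fits }T\Big\}.$$
This is a normalised form of the minrank of Haemers \cite{Ha}. Interleaving $M$ copies of a matrix shows that $\rho(MT)\leq\rho(T)$ for $M\in\N$.

\begin{definition}
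Let $T_1,T_2,\ldots\subset\Z$ be finite sets containing $0$ such that
\begin{enumerate}[(i)]
\item $\rho(T_k)\to0$;
\item if $t_k\in T_k$ and $t_1+\cdots+t_K=0$, then $t_1=\cdots=t_K=0$.
\end{enumerate}
The set $Q=\bigcup_K(T_1+\cdots+T_K)$ is called a \emph{low rank sum}.
\end{definition}

\begin{theorem}\label{thm:rank}
For every low rank sum $Q$ there is an $\F$-valued process of zero entropy in which $X_0$ is uniformly distributed and independent of $X_{\Z\setminus Q}$. In particular, every predictive set meets $Q$.
\end{theorem}

\begin{proof}
Choose $N_k\times N_k$ matrices fitting $T_k$, of rank $\rho_kN_k$ with $\rho_k\to0$. Repeat the $k$th matrix along the diagonal to get a $\Z\times\Z$ matrix $A_k$. It fits $T_k$ and acts continuously on $\F^\Z$. The sets
$$V_K=A_1A_2\cdots A_K\,\F^\Z$$
form a decreasing sequence of compact subgroups, and $V_K$ is invariant under the shift by $L_K=N_1\cdots N_K$. Let $m_K$ be the average of the first $L_K$ shifts of the Haar measure of $V_K$. Let $m$ be a weak-$*$ limit point of $(m_K)$. It is shift invariant, and we take $X$ with law $m$.

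Let $Y_K$ be the union of the shifts of $V_K$. These are decreasing subshifts, so each of them carries $m$. A word of length $N$ in $V_K$ is determined by a word of length $N+O_K(1)$ in $A_K\F^\Z$. Hence $Y_K$ has at most $|\F|^{\rho_KN+O_K(1)}$ words of length $N$. The entropy of $m$ is therefore at most $\rho_K\log|\F|$ for every $K$, so it is zero.

For $y\in\Z$, the $y$th column of $A_1\cdots A_K$ belongs to $V_K$ and vanishes outside $y+Q$. By (ii), its entry at $y$ is $A_1(y,y)\cdots A_K(y,y)=1$. Haar measure is invariant under adding multiples of this column. Since $y$ is arbitrary,
$$m_K(\{X_0=a\}\cap C)=m_K(C)/|\F|$$
for every $a\in\F$ and every cylinder $C$ depending on coordinates outside $Q$. This identity passes to $m$.
\end{proof}

\begin{remark}\label{rem:sip}
Theorem \ref{thm:rank} contains the $\SIP$ theorem. First, for finite $B\subset\Z$ we have $\rho(B-B)\to0$ as $|B|\to\infty$. To see this, choose translates of $B$ independently with probability $p=|B|^{-1/2}$, and add one for each point left uncovered. This shows that $\{0,\ldots,N-1\}$ can be covered by $(p+(1-p)^{|B|})N+O_B(1)$ translates. Assign each point to a translate containing it. Put $A(x,y)=1$ if $x$ and $y$ are assigned to the same one, and $A(x,y)=0$ otherwise.

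Now, given $s_1,s_2,\ldots\in\N$, take sums $r_i$ over disjoint finite sets of indices with $r_{i+1}>r_1+\cdots+r_i$. Split $(r_i)$ into blocks of lengths $1,2,3,\ldots$, and let $B_k$ be the set of subset sums of the $k$th block. The sets $B_k-B_k$ give a low rank sum all of whose elements have the form $\sum\epsilon_is_i$.
\end{remark}

\begin{remark}
The set $P$ of natural numbers which are not sums of distinct powers of $3$ is predictive \cite[Theorem 6]{CW}. It misses $B-B$ for $B=\{1,1+3,\ldots,1+3+\cdots+3^n\}$. The measure $m_1$ above, with $T_1=B-B$ and $n$ large, has arbitrarily small entropy while $H(X_0\mid X_P)=\log|\F|$. So Question 1 of \cite{CW} has a negative answer.
\end{remark}

\section{Gaussian predictivity is not enough}\label{sec:gauss}

In this section $\F=\F_2$.

\begin{theorem}\label{thm:gauss}
There is a low rank sum $Q$ which is closed in the Bohr topology and for which $Q\cup(\Z\setminus\N)$ is a Riesz set. The set $P=\N\setminus Q$ is not predictive, but in every zero entropy Gaussian process every $X_n$ lies in the closed linear span of $(X_p)_{p\in P}$.
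\end{theorem}

This answers Question 10(i) and the second part of Question 14 of \cite{CW} negatively. The set $P$ is $\SIP$ by \cite[Proposition 4]{CW}, so Theorem \ref{thm:rank} is strictly stronger than the $\SIP$ theorem.

We need sets which have small rank in characteristic two but whose characters behave like independent random variables. Call a subset $S$ of an abelian group \emph{$h$-free} if $\sum_{s\in S}c_ss\neq0$ whenever the $c_s$ are integers with $0<\sum|c_s|\leq h$. Triangle-free Cayley graphs of small rank are known from the theory of storage codes \cite{BSY,HX}. Here we must exclude all short relations, including $s+s'=0$. The rank estimate below is a form of the Croot--Lev--Pach lemma \cite{CLP}, used as in Dvir and Edelman \cite{DE}.

\begin{lemma}\label{lem:code}
For every $h\in\N$ and $\delta>0$ there are a group $\Gamma=(\Z/m\Z)^n$ and an $h$-free set $S\subset\Gamma$ with the following property. Some $f:\Gamma\to\F_2$ has $f(0)=1$, vanishes outside $S\cup\{0\}$, and gives a matrix $(f(x-y))_{x,y\in\Gamma}$ of rank at most $\delta|\Gamma|$.
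\end{lemma}

\begin{proof}
Fix a power of two $m\geq2h$. Let $n$ be large and put $D=\lceil m\sqrt{n/\delta}\,\rceil$. Write the elements of $\Gamma$ in the group algebra $\mathcal A=\F_2[\Gamma]$ as $z^x=\prod z_i^{x_i}$, and put $u_i=1+z_i$. Then $u_i^m=0$, and the monomials $u^\beta$ with $\beta\in\{0,\ldots,m-1\}^n$ form a basis. Put $|\beta|=\sum\beta_i$, and let $I$ be the span of the $u^\beta$ with $|\beta|\geq D$. We have $\dim\mathcal A/I\leq(n+1)^D$.

We choose greedily an $h$-free set $S$ for which $(z^s)_{s\in S}$ is a basis of $\mathcal A/I$. Suppose that $S$ is $h$-free and that these elements are independent but do not yet span. Take a nonzero linear functional $\ell$ on $\mathcal A/I$ which annihilates them. For $x\in\{0,\ldots,m-1\}^n$,
$$\ell(z^x)=\sum_{|\beta|<D}\ell(u^\beta)\prod_{i=1}^n\binom{x_i}{\beta_i}.$$
By Lucas' theorem, the products on the right are, modulo $2$, distinct multilinear monomials of degree less than $D$ in the binary digits of $x$. A nonzero Boolean polynomial of degree less than $D$ is nonzero on at least a $2^{-D}$ fraction of its inputs. So $\ell(z^x)\neq0$ for at least $2^{-D}m^n\geq2^{n-D}h^n$ points $x$.

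If $S\cup\{x\}$ is not $h$-free, then $cx=\sum c_ss$ with $1\leq c\leq h$ and $\sum|c_s|\leq h$. Each such equation has at most $h^n$ solutions. So there are at most
$$h^{n+1}(2|S|+1)^h=h^n\exp\big(O(\sqrt n\log n)\big)$$
such points. For large $n$ this is less than $2^{n-D}h^n$, and $S$ can be extended.

Once we have a basis, there is $S'\subset S$ with $f=1+\sum_{s\in S'}z^s\in I$. Since $0\notin S$, we have $f(0)=1$. The matrix $(f(x-y))$ represents multiplication by $f$. Put $\mu=n(m-1)/2$. If $|\beta|\geq\mu-D/2$, then $fu^\beta$ is a combination of monomials of degree at least $\mu+D/2$. By Chebyshev's inequality,
$$\dim f\mathcal A\leq\#\{\beta:\big||\beta|-\mu\big|\geq D/2\}\leq\frac{nm^2/12}{D^2/4}\,m^n\leq\delta m^n.\qedhere$$
\end{proof}

Over the complex numbers, $h$-free sets satisfy an approximate Jensen inequality.

\begin{lemma}\label{lem:jensen}
For every $\delta>0$ there is $h$ with the following property. If $S$ is an $h$-free subset of a finite abelian group and $\chi$ is a uniformly random character, then for all complex coefficients
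$$\E\Big|c_0+\sum_{s\in S}c_s\chi(s)\Big|^{1/2}\geq(1-\delta)|c_0|^{1/2}.$$
\end{lemma}

\begin{proof}
Otherwise there is a counterexample for every $h$. Normalise it as $1+\sigma_hZ_h$, where $\sigma_h>0$ and $Z_h=\sum c_s\chi(s)$ with $\sum|c_s|^2=1$. For $a+b\leq h$, the moment $\E Z_h^a\overline{Z_h}^{\,b}$ is the same as if the $\chi(s)$ were independent and uniform on the unit circle. It is therefore $0$ if $a\neq b$, and at most $a!$ if $a=b$.

Along a subsequence, $\sigma_h\to\sigma\in[0,\infty]$ and $Z_h$ converges in law, with all moments, to some $Z$. The law of $Z$ is determined by its moments, so it is rotation invariant. Also $\E|Z|^2=1$. If $\sigma=\infty$, then $\E|1+\sigma_hZ_h|^{1/2}\to\infty$. If $\sigma<\infty$, the limit is $\E|1+\sigma Z|^{1/2}$, which is at least $1$ because $|1+w|^{1/2}$ is subharmonic. Either case is a contradiction.
\end{proof}

Next we move both properties to $\Z$, in the spirit of K\v{r}\'{\i}\v{z} \cite{Kr}.

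\begin{lemma}\label{lem:block}
For every $0<\delta<1$ there are $N\geq16$ and a set of integers $T\subset[-N/16,N/16]$, containing $0$, such that $\rho(T)\leq\delta$ and, for all complex coefficients,
\begin{equation}\label{eq:block}
\frac1N\sum_{r=0}^{N-1}\Big|\sum_{t\in T}c_t\,e(tr/N)\Big|^{1/2}\geq(1-\delta)|c_0|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $h$ from Lemma \ref{lem:jensen} for $\delta/2$, and $\Gamma,S,f$ from Lemma \ref{lem:code} for $h$ and $\delta$. Put
$$\widetilde T=\{y\in\Z^n:\ |y_i|<m\text{ for all }i,\ \ y\bmod m\in S\cup\{0\}\}.$$
Let $L\geq16m$ be a large multiple of $m$, let $N=L^n$, and let $T$ be the image of $\widetilde T$ under $y\mapsto\sum y_iL^{i-1}$. This map is injective on $\widetilde T$, and $T\subset[-N/16,N/16]$.

Identify $\{0,\ldots,N-1\}$ with $\{0,\ldots,L-1\}^n$ through base $L$ digits, and tile this cube by boxes of side $m$. Put $A(x,y)=f(x-y\bmod m)$ if $x$ and $y$ lie in the same box, and $A(x,y)=0$ otherwise. This matrix fits $T$ and has rank at most $\delta N$.

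For $\theta\in\T^n$ put $\Phi_c(\theta)=\sum_{y\in\widetilde T}c_ye(y\cdot\theta)$. The only element of $\widetilde T$ divisible by $m$ is $0$. So for fixed $\theta$ the function $r\mapsto\Phi_c(\theta+r/m)$ on $\Gamma$ has the form in Lemma \ref{lem:jensen}, with constant term $c_0$. Integrating over $\theta$ gives
$$\int_{\T^n}|\Phi_c|^{1/2}\geq(1-\delta/2)|c_0|^{1/2}.$$
The left side of \eqref{eq:block} is the average of $|\Phi_c|^{1/2}$ over the subgroup generated by $(1,L,\ldots,L^{n-1})/N$. These subgroups become equidistributed in $\T^n$ as $L\to\infty$, because a character $y\ne0$ is nontrivial on them once $L>\max|y_i|$. The functions $|\Phi_c|^{1/2}$ with $\sum|c_y|^2=1$ form a compact subset of $C(\T^n)$, and their integrals are bounded away from zero. So for large $L$ the average is at least $1-\delta/2$ times the integral, for all $c$ simultaneously.
\end{proof}

The proof of the theorem combines Meyer's localisation \cite{Me} with the use of $L^p$, $p<1$, for Riesz sets, as in \cite{Sh,Go}.

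\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Take $N_k,T_k$ from Lemma \ref{lem:block} with $\delta_k=2^{-k-1}$. Put $M_1=1$ and $M_{k+1}=M_kN_k$, and define, using finite sums,
$$Q=\sum_{l\geq1}M_lT_l,\qquad Q_{<k}=\sum_{l<k}M_lT_l,\qquad Q_{\geq k}=\sum_{l\geq k}M_lT_l.$$
In a sum of this kind, the first nonzero term $M_lt$ is not divisible by $M_{l+1}$, while all later terms are. Also $\rho(M_lT_l)\leq\delta_l$. So $Q$ is a low rank sum, and $P$ is not predictive by Theorem \ref{thm:rank}.

We have $Q_{<k}\subset[-M_k/8,M_k/8]$ and $Q_{\geq k}\subset M_k\Z$. Hence, for every $x\in\Z$ and all large $k$,
\begin{equation}\label{eq:local}
(x+M_k\Z)\cap Q=\begin{cases}x+Q_{\geq k}&\text{if }x\in Q,\\ \emptyset&\text{if }x\notin Q.\end{cases}
\end{equation}
In particular $Q$ is Bohr closed.

Let $F$ be a trigonometric polynomial with spectrum in $Q_{\geq k}$. Write $F(\theta)=\sum_{t\in T_k}e(M_kt\theta)F_t(\theta)$, where each $F_t$ has spectrum in $Q_{\geq k+1}$. Then $\hat F_0(0)=\hat F(0)$ and
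$$F(\theta+r/M_{k+1})=\sum_{t\in T_k}e(tr/N_k)\,e(M_kt\theta)F_t(\theta).$$
Apply \eqref{eq:block} and integrate over $\theta$ to get $\int|F|^{1/2}\geq(1-\delta_k)\int|F_0|^{1/2}$. Repeating this, we reach the constant $\hat F(0)$ after finitely many steps. Since $\prod(1-\delta_k)\geq1/2$,
$$\int|F|^{1/2}\geq\tfrac12|\hat F(0)|^{1/2}\qquad\text{whenever }\spec F\subset Q.$$
The Fej\'er means of a singular measure are bounded in $L^1$ and tend to zero almost everywhere. Their $L^{1/2}$ quasi-norms therefore tend to zero. We conclude that
\begin{equation}\label{eq:nosing}
\sigma\text{ singular and }\spec\sigma\subset Q\quad\Longrightarrow\quad\hat\sigma(0)=0.
\end{equation}

For a measure $\nu$ and $x\in\Z$, let $\nu^{x,k}$ be the average of the translates of $e(-x\theta)\nu$ by the multiples of $1/M_k$. Its $n$th coefficient is $\hat\nu(x+n)$ if $M_k\mid n$, and $0$ otherwise. Its singular part is $(\nu_s)^{x,k}$.

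Suppose that $\spec\nu\subset Q\cup(\Z\setminus\N)$. If $x\notin Q$ and $k$ is large, then by \eqref{eq:local} the spectrum of $\nu^{x,k}$ is bounded above. By (F4), $(\nu_s)^{x,k}=0$, so $\hat\nu_s(x)=0$. Thus $\spec\nu_s\subset Q$. If now $x\in Q$ and $k$ is large, then by \eqref{eq:local} the singular measure $(\nu_s)^{x,k}$ has spectrum in $Q_{\geq k}\subset Q$. By \eqref{eq:nosing}, $\hat\nu_s(x)=0$. Hence $\nu_s=0$, and $\Z\setminus P=Q\cup(\Z\setminus\N)$ is a Riesz set.

Finally, a zero entropy Gaussian process has a singular spectral measure $\mu$, by (F3). If $\varphi\in L^2(\mu)$ is orthogonal to $e(p\theta)$ for all $p\in P$, then $\varphi\mu$ is singular with spectrum in $\Z\setminus P$, so $\varphi=0$. These characters therefore span a dense subspace of $L^2(\mu)$. The spectral isomorphism gives the last assertion.
\end{proof}

\section{Singular measures with thin spectrum}\label{sec:singular}

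Call $\lambda\in\Z^n$ \emph{$R$-independent} if $|c\cdot\lambda|>R$ for every nonzero $c\in\Z^n$ with $\max|c_i|\leq R$. Nonzero integer multiples of such a vector are again $R$-independent. For $\epsilon\in\{-1,0,1\}^n$ let $|\epsilon|$ be the number of nonzero coordinates. For $D\subset\N$ put
$$S(\lambda,D)=\{\epsilon\cdot\lambda:\epsilon\in\{-1,0,1\}^n,\ |\epsilon|\in D\}.$$
Our second necessary condition asks for only some of the sums in a parallelepiped.

\begin{theorem}\label{thm:quadratic}
Let $0\in\Lambda\subset\Z$. Suppose that for every finite $J\subset\Lambda$ and all $n,R\in\N$ there is an $R$-independent $\lambda\in\Z^n$ such that
$$S(\lambda,\{2,6,10,\ldots\})\subset\Lambda\qquad\text{and}\qquad j+S(\lambda,4\N)\subset\Lambda\quad\text{for all }j\in J\setminus\{0\}.$$
Then $\Lambda$ contains the spectrum of a singular measure $\nu$ with $\hat\nu(0)=1$. In particular, every predictive set meets $\Lambda$.
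\end{theorem}

We imitate a Riesz product, but at each step we replace the new factor by $L^1$-close copies with different spectra, one for each old frequency; compare \cite{Oh}. Our copies come from Hermite polynomials. Let $\gamma$ be the standard Gaussian measure, and define $H_d$ by $e^{zt-z^2/2}=\sum_dH_d(t)z^d/d!$. The proof of the next lemma follows the classical proof of Hardy's uncertainty principle.

\begin{lemma}\label{lem:hermite}
Let $r\in\Z$ and $d_0\in\N$. Suppose that $G\in L^1(\gamma)$ has mean zero and $G(-t)=(-1)^rG(t)$. Then $G$ lies in the closed span in $L^1(\gamma)$ of $\{H_d:d\geq d_0,\ d\equiv r\bmod4\}$.
\end{lemma}

\begin{proof}
Let $\varphi\in L^\infty(\gamma)$ annihilate these polynomials. We must show that it annihilates $G$, and we may assume that it has the parity of $G$. The entire function
$$F(z)=\int\varphi(t)e^{zt-z^2/2}\,d\gamma(t)=\sum_d\frac{z^d}{d!}\int\varphi H_d\,d\gamma$$
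satisfies $|F(a+ib)|\leq\|\varphi\|_\infty e^{b^2/2}$. Choose $d_1\geq d_0$ with $d_1\equiv r+2\bmod4$. Then $F=W+z^{d_1}E$, where $W$ is a polynomial of degree less than $d_1$ and $E$ is entire with $E(iz)=E(z)$. It follows that
$$|E(a+ib)|\leq C\exp\big(\min(a^2,b^2)/2\big).$$

Let $0<\eta<1/4$, and consider $E(z)e^{i\eta z^2}$ in the first quadrant. Its modulus is $|E|e^{-2\eta ab}$, which is at most $C$ where $b\leq4\eta a$ or $a\leq4\eta b$. The remaining sector has opening less than $\pi/2$, and the function has order at most $2$. By the Phragm\'en--Lindel\"of principle the bound holds there too. Letting $\eta\to0$ and using the symmetry, we see that $E$ is bounded, hence constant. So $F$ is a polynomial which is bounded on $\R$, and it is constant. Thus $\varphi$ is orthogonal to all $H_d$ with $d\geq1$, so it is constant and annihilates $G$.
\end{proof}

From now on $G$ is either the even function $(\cos t-e^{-1/2})/2$ or the odd function $\sin t$. In both cases $|G|\leq1$ and $\int G\,d\gamma=0$, and we can fix $\kappa$ with $\int\sqrt{1+G}\,d\gamma<\kappa<1$. On $\T^n$ put $g_n=\sqrt{2/n}\sum_i\cos2\pi\theta_i$. By approximation with trigonometric polynomials, for $w\in L^1(\T)$ and $\Phi\in C(\T^n)$ we have
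\begin{equation}\label{eq:equi}
\int_\T w(\theta)\Phi(\lambda\theta)\,d\theta\longrightarrow\int_\T w\int_{\T^n}\Phi\qquad\text{as }R\to\infty,
\end{equation}
uniformly over $R$-independent $\lambda$.

\begin{lemma}\label{lem:step}
Let $u$ be a trigonometric polynomial with spectrum in a finite set $J$, and let $\eta>0$. Let $r_j$, $j\in J$, be integers with the parity of $G$. There are pairwise disjoint finite sets $D_j\subset\N\cap(r_j+4\Z)$ with the following property. If $n$ is large, $R$ is large in terms of $n$, and $\lambda\in\Z^n$ is $R$-independent, then some trigonometric polynomial $v$ satisfies
$$\spec v\subset\bigcup_{j\in J}\big(j+S(\lambda,D_j)\big),\qquad\int_\T\big|v(\theta)-u(\theta)G(g_n(\lambda\theta))\big|\,d\theta<\eta.$$
\end{lemma}

\begin{proof}
Take $\eta'>0$ with $\eta'\sum|\hat u(j)|<\eta$. By Lemma \ref{lem:hermite} we can choose, one after another, disjoint sets $D_j$ and polynomials $\sum_{d\in D_j}w_{j,d}H_d$ at distance less than $\eta'$ from $G$ in $L^1(\gamma)$.

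Let $E_d$ and $p_d$ be the elementary symmetric polynomials and the power sums of the $n$ functions $\sqrt{2/n}\cos2\pi\theta_i$. The frequencies of $E_d$ are the $\epsilon\in\{-1,0,1\}^n$ with $|\epsilon|=d$. Newton's identity
$$\sum_dE_dz^d=\exp\big(p_1z-p_2z^2/2+p_3z^3/3-\cdots\big)$$
expresses $d!E_d$ as a fixed polynomial in $p_1,\ldots,p_d$. It reduces to $H_d(p_1)$ when $p_2=1$ and $p_3=p_4=\cdots=0$. As $n\to\infty$, $p_1=g_n$ converges in law to $\gamma$ with all moments, while $p_2\to1$ and $p_l\to0$ for $l\geq3$ in every $L^q$, $q<\infty$. So for large $n$ the function $\Phi_j=\sum_{d\in D_j}w_{j,d}\,d!E_d$ is at distance less than $\eta'$ from $G(g_n)$ in $L^1(\T^n)$. By \eqref{eq:equi}, for large $R$ we may take $v(\theta)=\sum_j\hat u(j)e(j\theta)\Phi_j(\lambda\theta)$.
\end{proof}

\begin{proposition}\label{prop:construct}
Start with $J_0=\{0\}$. At step $k$, prescribe integers $r_j$, $j\in J_{k-1}$, with the parity of $G$. One can then specify $n$, $R$ and pairwise disjoint finite sets $D_j\subset\N\cap(r_j+4\Z)$ in such a way that the following holds. If at each step we choose any $R$-independent $\lambda\in\Z^n$ and put
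$$J_k=J_{k-1}\cup\bigcup_{j\in J_{k-1}}\big(j+S(\lambda,D_j)\big),$$
then $\bigcup_kJ_k$ contains the spectrum of a singular measure $\nu$ with $\hat\nu(0)=1$.
\end{proposition}

\begin{proof}
We build polynomials $u_k$ with spectrum in $J_k$, starting from $u_0=1$, and we put $O_k=\{|u_k|<\kappa^k\}$. At step $k$ apply Lemma \ref{lem:step} to $u_{k-1}$ with a small $\eta\leq2^{-k-1}$. Call the resulting polynomial $v_k$, and put $u_k=u_{k-1}+v_k$. We always take
\begin{equation}\label{eq:R}
R\geq3+3\max_{j\in J_{k-1}}|j|.
\end{equation}
Then $(j,\epsilon)\mapsto j+\epsilon\cdot\lambda$ is injective, so $\hat u_k=\hat u_{k-1}$ on $J_{k-1}$.

With $\psi(\theta)=1+G(g_n(\lambda\theta))\geq0$ we have $\|u_k-u_{k-1}\psi\|_1<\eta$. Hence
$$\int_O|u_k|\leq\int_O|u_{k-1}|\psi+\eta\quad\text{for every Borel set }O,\qquad\int|u_k|^{1/2}\leq\int|u_{k-1}|^{1/2}\psi^{1/2}+\eta^{1/2}.$$
Choose $\eta$ small, then $n$ large, then $R$ large. By the central limit theorem and \eqref{eq:equi} we obtain
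$$\int_O|u_k|\leq\int_O|u_{k-1}|+2^{-k}\quad\text{for }O=\T,O_1,\ldots,O_{k-1},\qquad\int|u_k|^{1/2}\leq\kappa\int|u_{k-1}|^{1/2}.$$

Thus $\|u_k\|_1\leq2$, and each Fourier coefficient is eventually constant. So $u_k$ converges weak-$*$ to a measure $\nu$ with $\hat\nu(0)=1$ and spectrum in $\bigcup J_k$. Since $O_k$ is open,
$$|\nu|(O_k)\leq\liminf_{l\to\infty}\int_{O_k}|u_l|\leq\kappa^k+2^{-k}.$$
Since $\int|u_k|^{1/2}\leq\kappa^k$, the complement of $O_k$ has Lebesgue measure at most $\kappa^{k/2}$. Therefore $\nu$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
Use Proposition \ref{prop:construct} with $G$ even, $r_0=2$, and $r_j=0$ for $j\neq0$. The hypothesis allows us to keep every $J_k$ inside $\Lambda$. The last assertion follows from (F2).
\end{proof}

\section{Totally predictive sets and Riesz sets}\label{sec:riesz}

If $P$ is totally predictive and Bohr open in $\N$, then $\Z\setminus P$ is a Riesz set \cite[Theorem 4]{CW}. Theorem \ref{thm:gauss} shows that the converse fails. We now show that openness cannot be dropped, which answers the first part of \cite[Question 14]{CW}.

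\begin{theorem}
There is a totally predictive set $P$ such that $\Z\setminus P$ is not a Riesz set.
\end{theorem}

\begin{proof}
Run the proof of Proposition \ref{prop:construct} with $G$ even and all $r_j=0$. At step $k$ apply Lemma \ref{lem:step} to $u_{k-1}$ a second time, with the same $\eta$ and all $r_j=2$. Take $n$ and $R$ large enough for both applications, and use the same $\lambda$. This gives $v_k'$ with $\|v_k'-v_k\|_1<2^{-k}$. Its spectrum lies in a finite set $J_k'$ of numbers $j+\epsilon\cdot\lambda$ with $j\in J_{k-1}$ and $|\epsilon|\equiv2\bmod4$. By \eqref{eq:R}, $J'_k$ is disjoint from $J_k$. Fix $M_k$ larger than twice the modulus of every element of $J_k\cup J_1'\cup\cdots\cup J_k'$, and take all later vectors $\lambda$ to be divisible by $M_k$.

Put $\Lambda=\bigcup_kJ'_k$ and $P=\N\setminus\Lambda$. The series $\sum(v_k'-v_k)$ converges in $L^1$, so the measure
$$\nu-1+\sum_k(v_k'-v_k)$$
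has singular part $\nu\neq0$. Its Fourier transform is $\sum_k\hat v_k'$, which vanishes outside $\Lambda$. So $\Z\setminus P$ is not a Riesz set.

Let $q\in J_k'\cap\N$. For $l>k$, every element of $J_l'$ is congruent modulo $M_k$ to an element of $J_k$, and $q$ is not. The elements of $J_1',\ldots,J_k'$ are smaller than $M_k$. Hence $q+M_k\N\subset P$. By (F1), $X_q$ is $X_P$-measurable in every zero entropy process. Thus $X_P=X_\N$, which determines the whole process.
\end{proof}

\section{Some examples of sets which are not predictive}\label{sec:examples}

We answer Questions 4 and 11 of \cite{CW}, and the general assertions of Question 16, in that order.

\subsection{Polynomial Bohr sets}

\begin{theorem}
Let $p(x)=\sum_{m\geq1}\alpha_mx^m$ be a real polynomial and let $0<\delta<1/2$. The set $P=\{n\in\N:\|p(n)\|<\delta\}$ is predictive if and only if $\alpha_m$ is rational for all $m\geq2$.
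\end{theorem}

\begin{proof}
If these coefficients are rational, then $P$ is predictive by (F1). Otherwise let $k\geq2$ be the largest index with $\alpha_k$ irrational. We apply Theorem \ref{thm:quadratic} to $\Lambda=\{0\}\cup\{x\in\Z:\|p(x)\|>\delta\}$.

Put $\mathbf a=(\alpha_1,\ldots,\alpha_k)\in\T^k$. Choose $b\in\N$ so that $b\alpha_m\in\Z$ for $m>k$ and the closed subgroup $K$ generated by $b\mathbf a$ is connected. The last coordinate maps $K$ onto $\T$. Every nontrivial character of $K$ has infinite order at $b\mathbf a$. So by Weyl's theorem, as $\lambda$ ranges over $b\Z^n$ in growing cubes, the points $(\lambda^\beta\mathbf a)_{1\leq|\beta|\leq k}$ are equidistributed in a product of copies of $K$, one for each monomial $\lambda^\beta$. The $R$-independent vectors have density one. We can therefore find one for which, to any prescribed accuracy modulo $1$,
\begin{enumerate}[(i)]
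\item $\lambda^\beta\mathbf a\approx0$ for $1\leq|\beta|<k$;
\item $\lambda_i^{k-1}\lambda_l\alpha_k\approx1/(2k)$ for $i<l$;
\item $\lambda^\beta\alpha_k\approx0$ for all other monomials of degree $k$.
\end{enumerate}
Expanding $p$, we get for $j$ in a given finite set and all $\epsilon\in\{-1,0,1\}^n$ that
$$p(j+\epsilon\cdot\lambda)\approx p(j)+\frac12\sum_{i<l}\epsilon_i^{k-1}\epsilon_l\equiv p(j)+\frac12\binom{|\epsilon|}2\pmod1.$$
The binomial coefficient is odd if $|\epsilon|\equiv2\bmod4$ and even if $|\epsilon|\equiv0\bmod 4$. Since the inequality defining $\Lambda$ is strict and $\delta<1/2$, the hypothesis of Theorem \ref{thm:quadratic} holds.
\end{proof}

\subsection{The Thue--Morse set}

Let $s(x)$ be the sum of the binary digits of $|x|$, and let $\tau(x)=s(x)\bmod2$.

\begin{theorem}
The set $\{x\in\N:\tau(x)=0\}$ is not predictive.
\end{theorem}

\begin{proof}
Let $v$ be the $2$-adic valuation, and call $x$ \emph{good} if $x=0$ or $v(x)$ is even. If $a\neq0$ and $b$ are good and $|b|<2^{v(a)}$, then $a+b$ is good and
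\begin{equation}\label{eq:tm}
\tau(a+b)=\tau(a)+\tau(b).
\end{equation}
This is clear if $ab\geq0$. If $ab<0$, it follows from $s(a+b)=s(a)-s(b)+v(a)-v(b)$.

Let $\Lambda$ consist of $0$ and the good integers with $\tau=1$. Given $J$, $n$ and $R$, let $B$ be a large power of $4$. Choose distinct exponents $m(i,l)>n$ for $1\leq i<l\leq n$. Put $c_i=1$ if $n-i$ is odd and $c_i=3$ otherwise, so that $\tau(c_i)\equiv n-i$. Define $\lambda$ by the identity
$$\epsilon\cdot\lambda=\sum_ic_i\epsilon_iB^i+\sum_{i<l}(21\epsilon_i+12\epsilon_l)B^{m(i,l)}\qquad(\epsilon\in\Z^n).$$
It is $R$-independent when $B$ is large. The numbers $21,12,33,9$ are good, and $\tau$ takes the values $1,0,0,0$ on them. So for $\epsilon\in\{-1,0,1\}^n$,
$$\tau(21\epsilon_i+12\epsilon_l)\equiv|\epsilon_i|+|\epsilon_i\epsilon_l|\pmod 2.$$
Apply \eqref{eq:tm} repeatedly. The terms linear in $|\epsilon_i|$ cancel by the choice of $c_i$. For $j\in J\cup\{0\}$ we find that $j+\epsilon\cdot\lambda$ is good and
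$$\tau(j+\epsilon\cdot\lambda)\equiv\tau(j)+\binom{|\epsilon|}2\pmod 2.$$
Theorem \ref{thm:quadratic} now applies.
\end{proof}

\subsection{Sum-free sets and convex sequences}

\begin{theorem}\label{thm:sparse}
There are sets $Q_1,Q_2\subset\N$ such that $\N\setminus Q_i$ is not predictive, $Q_i\cup(\Z\setminus\N)$ is not a Riesz set, and
\begin{enumerate}[(i)]
\item $Q_1$ contains no solution of $a+b=c$;
\item $Q_2=\{n_1<n_2<\cdots\}$, with $n_{i+1}-n_i$ strictly increasing.
\end{enumerate}
\end{theorem}

\begin{proof}
Use Proposition \ref{prop:construct} with $G$ odd and all $r_j=1$. By (F2), it is enough to place the positive elements of $\bigcup J_k$ in a set of the required kind.

For (i), we show by induction that $J_k\setminus\{0\}$ contains no solution of $a+b=c$. Write a solution as $j+\epsilon\cdot\lambda$, $j'+\epsilon'\cdot\lambda$, $j''+\epsilon''\cdot\lambda$. By \eqref{eq:R}, $j+j'=j''$ and $\epsilon+\epsilon'=\epsilon''$. The three vectors are not all zero, by induction. Each nonzero one has odd coordinate sum, so exactly one of them is zero.

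If $\epsilon'=0$, then $|\epsilon|=|\epsilon''|$. Since the sets $D_j$ are disjoint, $j=j''$, and so $b=0$, a contradiction. The case $\epsilon=0$ is symmetric. If $\epsilon''=0$, then in the same way $j=j'$. Now $j+j=c$ is a solution in $J_{k-1}\setminus\{0\}$, again a contradiction.

For (ii), suppose that the sequence has been built up to $x_0=\max J_{k-1}$. At step $k$ take $\lambda=M\lambda'$, with $\lambda'$ fixed and $R$-independent and with $M$ large. Since the $D_j$ are disjoint, the new elements of $J_k$ have the form $j+Ms$ with distinct nonzero integers $s$. List the positive ones as $x_1<\cdots<x_t$. The gaps $\ell_i=x_i-x_{i-1}$ lie in $[M/2,CM]$, where the integers $t$ and $C$ do not depend on $M$.

Put $c_i=(4C)^{t-i}$, and write $\ell_i$ as a sum of $c_i$ distinct integers, each within $c_i$ of $\ell_i/c_i$. We have $\ell_{i+1}/c_{i+1}\geq2\ell_i/c_i$. So for large $M$, listing the summands of $\ell_1,\ldots,\ell_t$ in turn, each group in increasing order, gives a strictly increasing list which starts above all earlier gaps. Using these summands as the next gaps continues the sequence through $x_1,\ldots,x_t$.
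\end{proof}

\begin{remark}
A set $T$ with $\rho(T)<1$ has a positive element, since otherwise every matrix fitting it is triangular. So every low rank sum contains positive integers $a$, $b$ and $a+b$, and $\N\setminus Q_1$ meets them all. Hence the condition of Theorem \ref{thm:rank} is not sufficient for predictivity. By Theorem \ref{thm:gauss}, the condition in (F2) is not sufficient either. The two obstructions are independent.
\end{remark}

We have not been able to decide whether there is a third.

\begin{question}
Suppose that $P$ predicts $X_0$ in every zero entropy Gaussian process and meets every low rank sum over every finite field. Must $P$ be predictive?
\end{question}

\end{document}
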